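\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\TG}{\widetilde{\Gamma}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tat}{t\^ete-\`a-t\^ete}
\newcommand{\Tat}{T\^ete-\`a-t\^ete}

\begin{document}

\title[Realization by \tat\ twists]{A short proof of the realization theorems for \tat\ twists}
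\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20 (primary), 32S40 (secondary)}

\begin{abstract}
A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado proved that a mapping class of a surface with boundary is a signed \tat\ twist exactly when it is boundary-free periodic. We give a short elementary proof, relative case included. Their case analysis is replaced by a single move, which adds a face of prescribed perimeter to a metric graph and changes no other perimeter. We also shorten the proof of their realization theorem for mixed \tat\ twists, which covers the monodromies of plane branches.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Dehn twist is determined by a circle in a surface. A'Campo \cite{AC10} found that the circle can be replaced by any metric graph with the following property: two walkers who leave a point in opposite directions, and keep turning right, are together again after a distance $\pi$. He called the resulting mapping classes \tat\ twists. The monodromy of $x^a+y^b$ is the basic example.

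Graf \cite{Graf} realized every boundary-free periodic class with positive fractional Dehn twist coefficients in this way, at the price of admitting univalent vertices or several walk lengths. A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado showed that the original graphs suffice, and that their signed relative version gives all boundary-free periodic classes \cite[Theorems 5.14 and 5.27, Corollary 5.15]{AFPP}. This characterization is the first result that we prove again (Theorem~\ref{thm:periodic} and Corollary~\ref{cor:char}).

The difficulty is to find an invariant metric spine with prescribed perimeters and no univalent vertices. In \cite{AFPP} such a spine is lifted from the quotient surface, and we keep this strategy. The graph in the quotient is obtained there from planar models and systems of linear equations. Positive genus and genus zero need different models, and genus zero splits further according to the number of boundary components, the number of branch points and the equality of two coefficients. The relative case is then deduced by capping and blowing up. The sequels \cite{Por,PS} build on this construction.

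We use one observation instead. \emph{If a diagonal of length $\ell/2$ cuts a boundary arc of length $\ell/2$ off a polygon, then the part cut off has perimeter $\ell$, and the other part keeps the old perimeter.} So one can start from a graph with a single face, scale it to the largest perimeter required, and insert the other faces in decreasing order (Lemma~\ref{lem:key}). There are no equations to solve and no cases, and the relative statement needs no separate argument. Metric graphs with prescribed perimeters are also provided by Strebel differentials \cite[\S 23]{Str} and by cut loci in hyperbolic surfaces \cite{BE}, \cite[\S 2.4]{Do}. Neither theory is used here.

The second main result of \cite{AFPP}, in its Section 7.4, realizes certain pseudo-periodic homeomorphisms as mixed \tat\ twists. We prove it as Theorem~\ref{thm:mixed}. As in \cite{AFPP}, we proceed level by level along a tree. There, consecutive spines are joined by extra segments, which calls for trivalent vertices, retraction lines in general position and corrections of the lengths. We glue the boundary circles of each spine directly onto the next spine, an operation which appears in the last example of \cite{AFPP}, and these precautions become unnecessary. Portilla Cuadrado and Sigur{\dh}sson \cite{PS} have removed the hypothesis of a tree; we do not treat their extension.

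Only standard surface topology is assumed, and no result of the papers on \tat\ twists is used. Section~\ref{sec:spines} contains the key lemma, and Section~\ref{sec:tat} recalls the definition of \tat\ twists. Invariant spines are constructed in Section~\ref{sec:per}, and the characterization is proved in Section~\ref{sec:char}. Sections~\ref{sec:pseudo} and~\ref{sec:mixed} concern only the mixed case.

\section{Graphs, spines and perimeters}\label{sec:spines}

Surfaces are compact and oriented, and their homeomorphisms preserve the orientation. Graphs are finite, may have loops and multiple edges, and are subdivided whenever convenient. In a \emph{metric graph} each edge is an interval of positive length.

\begin{notation}\label{not:cut}
Let $\G$ be a graph without isolated points in a surface $\Si$, such that $\G\cap\partial\Si$ is a union of circles. Cutting along $\G$ gives a surface $\Si_\G$ and a gluing map $g:\Si_\G\to\Si$. The set $\TG=g^{-1}(\G)$ is a union of boundary circles of $\Si_\G$, and a metric on $\G$ pulls back to it. An interior point of an edge has one preimage if the edge lies in $\partial\Si$, and two otherwise.

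The symbol $\partial^1\Si$ stands for a union of boundary circles which meets every component of $\Si$, and $A=\partial\Si\setminus\partial^1\Si$.
\end{notation}

\begin{definition}[Spine and perimeters]
A \emph{spine} of $(\Si,A)$ is a graph $\G\subset\Si$ with $\G\cap\partial\Si=A$ and all valencies at least $2$, such that $\Si_\G$ consists of one cylinder $Z_C$ for each circle $C\subset\partial^1\Si$, bounded by $C$ and by a circle $\TG_C\subset\TG$. If $\G$ is metric, the length of $\TG_C$ is its \emph{perimeter at $C$}.
\end{definition}

\begin{lemma}[Prescribed perimeters]\label{lem:key}
Let $S$ be a connected surface, $M$ a finite subset of its interior, and $\ell_1\geq\dots\geq\ell_r>0$ with $r\geq1$. If $S$ is a sphere, assume that $r+|M|\geq3$. Then there is a metric graph $\Lambda\supset M\cup\partial S$, with no univalent vertex outside $M$, which cuts $S$ into $r$ polygons of perimeters $\ell_1,\dots,\ell_r$.
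\end{lemma}

\begin{proof}
Let $M'$ consist of $M$ and $r-1$ further interior points $v_2,\dots,v_r$. Triangulate $S$ with $M'$ among the vertices, and erase the edges crossed by a spanning tree of the dual graph. What remains contains $M'\cup\partial S$ and cuts $S$ into one polygon. As long as there is a univalent vertex outside $M'$, erase it together with its edge. This never removes the last edge, for then $S$ would be a sphere with $|M'|\leq1$. So we still have one polygon. Give all edges the same length, chosen to make its perimeter $\ell_1$.

Suppose that we have polygons of perimeters $\ell_1,\dots,\ell_{j-1}$, where $2\leq j\leq r$. Choose one with a corner at $v_j$. Its perimeter is some $\ell_k\geq\ell_j$. Follow its boundary from that corner for a distance $\ell_j/2$, and join the two ends of this arc inside the polygon by a new edge of length $\ell_j/2$. The polygon splits into two, of perimeters
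\[
\ell_j/2+\ell_j/2=\ell_j\qquad\text{and}\qquad(\ell_k-\ell_j/2)+\ell_j/2=\ell_k .
\]
No univalent vertex has been created, and $v_j$ now has valency at least $2$. After the step $j=r$ the graph is as required.
\end{proof}

\section{\Tat\ graphs and their twists}\label{sec:tat}

We recall the definitions of \cite{AC10,AFPP} in terms of the cut surface.

\begin{definition}[Safe walks]
Let $\G$ be a metric graph as in Notation~\ref{not:cut}. Orient $\TG$ so that $\Si_\G$ lies on its right, and write $x+s$ for the point reached from $x\in\TG$ after a signed distance $s$. The \emph{safe walk} from $x$ is the path $s\mapsto g(x+s)$. It turns right at every vertex of $\G$.
\end{definition}

Accordingly we call the points of $\TG$ the \emph{directed points} of $\G$. A directed point is a point of $\G$ together with a direction of departure along an edge. On an edge in $\partial\Si$ only one direction is allowed.

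\begin{notation}
Let $\delta$ be a locally constant real function on $\TG$. Choose a collar $\TG\times[0,1]\subset\Si_\G$, with $\TG$ at $t=1$. We denote by $\calD_\delta$ the homeomorphism of $\Si_\G$ which is
\[
(x,t)\mapsto(x+\delta t,\,t)
\]
on the collar and the identity elsewhere. Up to isotopy relative to the boundary it is independent of the collar. If $\delta$ equals the length of a circle of $\TG$, then $\calD_\delta$ is a right-handed Dehn twist along that circle.
\end{notation}

\begin{definition}[Signed \tat\ graph and twist]\label{def:tat}
Let $\G$ be a metric spine of $(\Si,A)$, and let $\iota$ assign a sign $\iota(C)\in\{-1,0,1\}$ to each circle $\TG_C$. The triple $(\G,A,\iota)$ is a \emph{signed relative \tat\ graph} if, for every interior point $p$ of an edge, the point $g(x+\iota\pi)$ is the same for all $x\in g^{-1}(p)$, and lies in $A$ whenever $p$ does. Its \emph{twist} is the homeomorphism of $\Si$ induced by $\calD_{\iota\pi}$, the collar being the whole of $\Si_\G$. The word ``signed'' is dropped if $\iota\equiv1$, and ``relative'' if $A=\emptyset$.
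\end{definition}

\section{Periodic homeomorphisms}\label{sec:per}

\subsection{Invariant spines}

We use a classical consequence of Ker\'ekj\'art\'o's theorem (see \cite{CK}). If $f$ is a periodic homeomorphism of a surface $P$, then the quotient map $\rho:P\to P/\langle f\rangle$ is a branched covering of surfaces. Its branch values are finite in number and interior, and the local degree is at least $2$ at every point over a branch value.

\begin{proposition}\label{prop:spine}
Let $f$ be a periodic homeomorphism of a surface $P$ which preserves $\partial^1P$. Assume that no component of $P$ is a disk, or a cylinder with both ends in $\partial^1P$. Assign numbers $L_C>0$ to the circles $C\subset\partial^1P$, with $L_{f(C)}=L_C$. Then $(P,\partial P\setminus\partial^1P)$ has a metric spine with perimeters $L_C$ on which $f$ acts isometrically.
\end{proposition}

\begin{proof}
We may suppose that $Q=P/\langle f\rangle$ is connected. Let $M$ be the set of branch values, and let $S$ be obtained from $Q$ by capping the $r$ circles of $\rho(\partial^1P)$ with disks. If $S$ were a sphere with $r+|M|\leq2$, then $Q$ would be a disk with at most one branch value or a cylinder with none, and the components of $P$ would be of the excluded kinds.

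Apply Lemma~\ref{lem:key} to the $r$ numbers $L_C/m_C$, one for each circle $\rho(C)$, where $m_C$ is the degree of $C\to\rho(C)$. A homeomorphism of $S$ fixing $M\cup\partial S$ can move the caps to any $r$ disjoint disks which avoid $M\cup\partial S$, in any order. So we may suppose that the cap of $\rho(C)$ lies inside the polygon intended for it. Then $\Lambda$ cuts $Q$ into cylinders.

Give $\G=\rho^{-1}(\Lambda)$ the pulled back metric, which $f$ preserves. Since $M\subset\Lambda$, the map $P_\G\to Q_\Lambda$ is an unbranched covering. Hence $P_\G$ consists of cylinders, and the perimeter at $C$ is $m_C\cdot L_C/m_C=L_C$. The valency of a vertex of $\G$ is that of its image times the local degree of $\rho$, and at least one of the two factors is at least $2$.
\end{proof}

\subsection{Classes which are boundary-free periodic}\label{sub:free}

From now on $\Si$ is connected and is neither a disk nor a cylinder (for these see Remark~\ref{rem:rest}). A homeomorphism $\phi$ fixing $\partial^1\Si$ pointwise is \emph{boundary-free periodic} if some isotopy $h_s$, allowed to move the boundary, joins $h_0=\phi$ to a periodic homeomorphism $h_1$.

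Such a $\phi$ can be made periodic outside a collar of $\partial^1\Si$ by an isotopy relative to $\partial^1\Si$. Indeed, enlarge $\Si$ by attaching $\partial^1\Si\times[0,1]$ along $t=1$, and extend $h_s$ by $(x,t)\mapsto(h_{st}(x),t)$. This isotopy fixes the new boundary and starts at the extension of $\phi$ by the identity.

Recall that a homeomorphism of a cylinder which fixes the boundary pointwise is isotopic, relative to the boundary, to a unique power of the right-handed Dehn twist \cite[Proposition 2.4]{FM}.

\begin{definition}[Fractional Dehn twist coefficients]
Choose $n\geq1$ such that $\phi^n$ is isotopic relative to $\partial^1\Si$ to a product $\prod_C D_C^{k_C}$, where $D_C$ is the right-handed Dehn twist along a curve parallel to $C\subset\partial^1\Si$. The \emph{fractional Dehn twist coefficient} of $\phi$ at $C$ is $c_C=k_C/n$.
\end{definition}

These numbers depend only on the class of $\phi$, because the boundary twists form a basis of a free abelian group \cite[Lemma 3.17]{FM}.

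\section{Boundary-free periodic classes as \tat\ twists}\label{sec:char}

\begin{theorem}\label{thm:periodic}
Let $\phi$ be a boundary-free periodic homeomorphism of $\Si$ which fixes $\partial^1\Si$ pointwise. There is a signed relative \tat\ graph $(\G,A,\iota)$ in $\Si$, with $\iota(C)$ the sign of $c_C$, such that:
\begin{itemize}
\item[(i)] its twist is isotopic to $\phi$ relative to $\partial^1\Si$;
\item[(ii)] if $\phi$ is periodic outside a collar of $\partial^1\Si$, then $\phi(\G)=\G$, the twist agrees with $\phi$ on $\G\cup\partial\Si$, and the isotopy is relative to $\G\cup\partial\Si$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:char}
A mapping class of $\Si$ relative to $\partial^1\Si$ is a signed relative \tat\ twist if and only if it is boundary-free periodic. One can take $\iota\equiv1$ if and only if all its fractional Dehn twist coefficients are positive.
\end{corollary}

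\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By \S\ref{sub:free} we may suppose that $\phi$ has finite order $n$ on the complement $P$ of an open collar of $\partial^1\Si$. Put $L_C=\pi/|c_C|$ if $c_C\neq0$, and $L_C=1$ otherwise. Proposition~\ref{prop:spine} gives a metric spine $\G$ of $(P,A)$, and so of $(\Si,A)$, with perimeters $L_C$, on which $\phi$ acts isometrically.

The lift of $\phi$ to $Z_C=\TG_C\times[0,1]$ is the identity at $t=0$ and a rotation at $t=1$. It is therefore isotopic, relative to $\partial Z_C$, to $(x,t)\mapsto(x+bt,t)$ for some $b\in\R$. Its $n$-th power consists of $nc_C$ Dehn twists, so
\[
b=c_CL_C=\iota(C)\pi .
\]
These isotopies are constant on $\partial\Si_\G$, hence they descend to $\Si$. Thus $\calD_{\iota\pi}$ induces a homeomorphism isotopic to $\phi$ relative to $\G\cup\partial\Si$. In particular $g(x+\iota\pi)=\phi(g(x))$ for all $x\in\TG$, which gives the conditions of Definition~\ref{def:tat}.
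\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Only the ``only if'' parts remain. A twist restricts to an isometry of its graph $\G$. As $\G$ is connected and is not a circle, this isometry has finite order $n$. Its $n$-th power fixes all directed points, so $n\iota(C)\pi$ is an integer multiple of the perimeter $L_C$. The maps $(x,t)\mapsto(x+\iota\pi(s+t-st),t)$, for $0\leq s\leq1$, descend to an isotopy from the twist to a periodic homeomorphism. The $n$-th power of the twist is induced by $\calD_{n\iota\pi}$, whence $c_C=\iota(C)\pi/L_C$.
\end{proof}

\begin{example}
Let $\Si$ be a pair of pants and $\phi=D_{C_1}^2D_{C_2}^3D_{C_3}^3$. The required perimeters are $\pi/2,\pi/3,\pi/3$. Lemma~\ref{lem:key} starts from a segment $v_2v_3$ of length $\pi/4$ in the sphere. Adding an edge of length $\pi/6$ from each end, on opposite sides of the segment, gives the theta graph with lengths $\pi/4,\pi/12,\pi/4$.
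\end{example}

\begin{remark}\label{rem:rest}
We account for the remaining assertions in \cite[Theorems 5.14 and 5.31]{AFPP}.

(a) The first of these also says that $\phi$ is conjugate to the twist. Like the invariance of $\G$, this must be read for a suitable representative of the class, since one which is the identity near $\partial^1\Si$ is not conjugate to a twist with $\iota\not\equiv0$. The representative reached in our proof is equal to the twist. Other product structures on the $Z_C$, with the same boundary values, conjugate it by a homeomorphism fixing $\G\cup\partial\Si$. This homeomorphism becomes isotopic to the identity after composition with suitable Dehn twists $(x,t)\mapsto(x+kL_Ct,t)$, and these commute with the twist.

(b) Let $f$ be periodic and preserve each circle $C\subset\partial^1\Si$. Choose $c_C>0$ congruent modulo $1$ to the rotation number of $f|_C$, and apply Proposition~\ref{prop:spine} with $L_C=\pi/c_C$. In product structures lifted from the quotient, $f$ is $(x,t)\mapsto(x+\pi,t)$. So $\G$ is a relative \tat\ graph, and $f$ is its periodic \tat\ twist in the sense of \cite{AFPP}.

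(c) The disk and the cylinder are left aside in the proof in \cite{AFPP} as well. The only non-trivial classes on them are the powers $k\neq0$ of the Dehn twist of the cylinder. Such a power is the twist of a core circle of length $2\pi/|k|$, with $\iota$ the sign of $k$.
\end{remark}

\section{Pseudo-periodic homeomorphisms and their cylinders}\label{sec:pseudo}

\begin{definition}[Twisting number]
Let $h$ be a homeomorphism of a finite disjoint union $Z$ of cylinders, with $h^n=\id$ on $\partial Z$. On each cylinder $h^n$ is isotopic, relative to the boundary, to the $k$-th power of the right-handed Dehn twist for some $k$. We call $k/n$ the \emph{twisting number} of that cylinder.
\end{definition}

It is independent of $n$ and constant along the orbits of $h$. It does not change if $Z$ is prolonged by cylinders on which $h$ is periodic.

\begin{definition}[Quasi-canonical form]
Let $\phi$ fix $\partial^1\Si$ pointwise. It is in \emph{quasi-canonical form} if it is periodic outside an invariant union of disjoint cylinders, namely a collar of $\partial^1\Si$ and neighbourhoods of finitely many simple closed \emph{cut curves}. The closures of the complementary components are the \emph{pieces}. The \emph{dual graph} has the pieces as vertices and the cut curves as edges. A homeomorphism is \emph{pseudo-periodic} if it can be put in this form by an isotopy relative to $\partial^1\Si$.
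\end{definition}

The twisting numbers of the collar are the fractional Dehn twist coefficients $c_C$. The \emph{screw number} of a cut curve is, by definition, a negative multiple of the twisting number of its neighbourhood; only its sign matters here. We may and do assume that no cut curve bounds a disk: the outermost such disks are permuted by $\phi$, and the Alexander trick makes $\phi$ periodic on them.

The next lemma is a metric form of \cite[Lemma 6.17]{AFPP}, which comes from \cite[Lemma 2.1]{MM}.

\begin{lemma}\label{lem:cyl}
Let $h$ and $Z$ be as above, and let $B\subset\partial Z$ be an invariant union of circles, one in each cylinder. Suppose that $\partial Z$ has an invariant metric in which the two ends of each cylinder have equal length. Then there is an identification $Z=B\times[0,1]$, with $B$ at $t=0$ and isometric at $t=1$, for which $h$ is isotopic relative to $\partial Z$ to
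\[
(x,t)\mapsto(h(x)+\delta t,\,t).
\]
Here $B$ is oriented as boundary of $Z$, and on each cylinder $\delta$ is the twisting number times the length of an end.
\end{lemma}

\begin{proof}
We may suppose that $h$ permutes the cylinders $Z_j$, $j\in\Z/m$, cyclically. Start with any identification which is isometric at $t=1$. Relative to the boundary, $h:Z_j\to Z_{j+1}$ is isotopic to $(x,t)\mapsto(h(x)+b_jt,t)$ for some $b_j\in\R$. Taking the $n$-th power shows that the mean of the $b_j$ is $\delta$. So there are numbers $u_j$ with $u_{j+1}-u_j=\delta-b_j$ for all $j$. In the coordinates $(x+u_jt,t)$ on $Z_j$, every $b_j$ is replaced by $\delta$.
\end{proof}

\section{Mixed \tat\ twists}\label{sec:mixed}

\subsection{Mixed graphs and twists}

The following notions are those of \cite[\S\S 7.2--7.3]{AFPP}. Let $\G$ be a metric spine of $(\Si,A)$, and let $\G=\G^0\supset\dots\supset\G^d$ be subgraphs with all valencies at least $2$, each meeting $A$ in a union of circles. Let $\delta_i:\G^i\to\R_{\geq0}$ be locally constant, with $\delta_0>0$. The \emph{depth} of $p\in\G$ is the largest $k$ with $p\in\G^k$.

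\begin{definition}[Mixed \tat\ graph]\label{def:mixed}
A \emph{mixed safe walk} from a point of depth $k$ is made of legs $0,\dots,k$. Leg $i$ is a safe walk in $\G^i$ of length $\delta_i$, which takes over the position and direction reached by the previous leg. (The walk stops early if that position is not in $\G^i$.) The data above form a \emph{mixed \tat\ graph} if:
\begin{itemize}
\item the two mixed safe walks from an interior point $p$ of an edge outside $A$ end at the same point, and this point has the depth of $p$;
\item the mixed safe walk which starts along $A$ at a point of depth $k$ ends in $A\cap\G^k$.
\end{itemize}
\end{definition}

\begin{definition}[Mixed \tat\ twist]
Put $\Si_{\G^{d+1}}=\Si$. Let $T_{-1}$ be the identity of $\Si_{\G^0}$, and let $T_i$ be the homeomorphism of $\Si_{\G^{i+1}}$ induced by $\calD_{\delta_i}\circ T_{i-1}$ through the gluing $\Si_{\G^i}\to\Si_{\G^{i+1}}$. The \emph{mixed \tat\ twist} is $T_d$.
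\end{definition}

\subsection{The realization theorem}

\begin{theorem}\label{thm:mixed}
Let $\phi$ be in quasi-canonical form. Assume that the dual graph is a tree, that no screw number is positive, that the collar of $\partial^1\Si$ meets a single piece, and that $c_C>0$ for all $C\subset\partial^1\Si$. Then $\phi$ is isotopic, relative to $\partial\Si$, to the twist of a mixed \tat\ graph in $(\Si,A)$.
\end{theorem}

\begin{proof}
Root the tree at the piece which meets the collar, and let $P_i$ be the union of the pieces at distance $i$ from the root, for $0\leq i\leq d$. After an isotopy inside the collar, $\phi$ is the identity on a thinner collar $P_{-1}$. Let $N_i$ be the union of the cylinders between $P_{i-1}$ and $P_i$, and put
\[
B_i=P_{i-1}\cap N_i,\qquad B_{d+1}=\emptyset,\qquad
\Si_i=P_{-1}\cup N_0\cup P_0\cup\dots\cup N_i\cup P_i .
\]
All these sets are invariant, $\Si_{-1}=P_{-1}$ and $\Si_d=\Si$.

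\smallskip
\emph{The gluing maps.} Give the circle of $B_0$ parallel to $C$ the length $\pi/c_C$. Suppose that $B_i$ has an invariant metric. Apply Proposition~\ref{prop:spine} to $P_i$, with $\partial^1P_i=P_i\cap N_i$, prescribing at each of these circles the length of the parallel circle of $B_i$. This is allowed: $\Si$ is neither a disk nor a cylinder, no cut curve bounds a disk, and for $i\geq1$ each piece of $P_i$ meets only one cylinder of $N_i$. We get an invariant metric spine $\Lambda_i$ of $P_i$. It contains $B_{i+1}$, which thus receives an invariant metric in its turn.

Cutting $\Si_i$ along $\Lambda_i$ leaves $\Si_{i-1}$ with cylinders attached along $B_i$. Identify them with $B_i\times[0,1]$ by Lemma~\ref{lem:cyl}, and call $\delta_i$ the resulting function. Then $\delta_0=\pi$ and $\delta_i\geq0$. Take a collar of $B_i$ in $P_{i-1}$ lifted from the quotient, so that $\phi$ acts on it as a product, and stretch it over these cylinders. This identifies $\Si_{i-1}$ with $\Si_i$ cut along $\Lambda_i$, and $B_i$ isometrically with $\widetilde\Lambda_i$. Let $q_i:\Si_{i-1}\to\Si_i$ be the gluing map, and $\widetilde\phi_i$ the lift of $\phi|_{\Si_i}$ through $q_i$. Lemma~\ref{lem:cyl} now reads
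\begin{equation}\label{eq:step}
\widetilde\phi_i\ \text{ is isotopic to }\ \calD_{\delta_i}\circ\phi|_{\Si_{i-1}}\ \text{ relative to }\partial\Si_{i-1}.
\end{equation}

\smallskip
\emph{The filtration.} Put $g_i=q_d\circ\dots\circ q_i:\Si_{i-1}\to\Si$ and $g_{d+1}=\id$, and define
\[
\G^i=g_i(B_i)=g_{i+1}(\Lambda_i).
\]
Thus $\G^d=\Lambda_d$, and $\G^i$ is obtained from $\G^{i+1}$ by attaching the edges of $\Lambda_i$ outside $B_{i+1}$, with their lengths. By descending induction, all valencies in $\G^i$ are at least $2$, and $g_i$ identifies $\Si_{i-1}$ with $\Si_{\G^i}$ and $B_i$ isometrically with $\TG^i$. The set $A\cap\G^i$ consists of the circles of $A$ in $P_i\cup\dots\cup P_d$. Since $\Si_{-1}$ is a collar of $\partial^1\Si$, the graph $\G^0$ is a spine of $(\Si,A)$. For $i\geq1$ the map $q_i$ glues each circle of $B_i$ only to itself. So these circles correspond bijectively to the components of $\G^i$, and $\delta_i$ is a locally constant function on $\G^i$.

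\smallskip
\emph{The walks.} The points of $B_i$ are the directed points both of $\G^i$ and of $\Lambda_i$, and $\widetilde\phi_i|_{B_i}$ is the action of $\phi$ on the latter. By \eqref{eq:step},
\[
\widetilde\phi_i(x)=\phi(x)+\delta_i\qquad(x\in B_i).
\]
We claim that legs $0,\dots,i$ of the mixed safe walk from $x\in B_i$ lead to $\widetilde\phi_i(x)$. For $i=0$ this holds because $\phi(x)=x$. A point $x\in B_{i+1}$ is also a directed point of $\Lambda_i\supset B_{i+1}$. So, by induction, legs $0,\dots,i$ move it to $\phi(x)$, which is again in $B_{i+1}$. Leg $i+1$ is then defined and ends at $\phi(x)+\delta_{i+1}$, as claimed.

A point of depth $k$ is $g_{k+1}(y)$ for a unique $y\in\Lambda_k\setminus B_{k+1}$. By the claim, every mixed safe walk which leaves it along $\G^k$ ends at $g_{k+1}(\phi(y))$. This point has depth $k$, and lies in $A$ if the starting point does. So the conditions of Definition~\ref{def:mixed} hold.

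\smallskip
\emph{The twist.} We have $T_{-1}=\phi|_{\Si_{-1}}$. Suppose that $T_{i-1}$ is isotopic to $\phi|_{\Si_{i-1}}$ relative to the boundary. By \eqref{eq:step}, $\calD_{\delta_i}\circ T_{i-1}$ is isotopic to $\widetilde\phi_i$ relative to the boundary. This isotopy descends through $q_i$ to an isotopy from $T_i$ to $\phi|_{\Si_i}$ relative to $\partial\Si_i$. The case $i=d$ is the theorem.
\end{proof}

\begin{corollary}
The geometric monodromy of an irreducible plane curve singularity is a mixed \tat\ twist with $A=\emptyset$.
\end{corollary}

\begin{proof}
By the description in \cite{AC73}, the Milnor fibre has connected boundary, and the monodromy is pseudo-periodic, with a tree as dual graph, negative screw numbers and a positive fractional Dehn twist coefficient. So Theorem~\ref{thm:mixed} applies, as in \cite{AFPP}.
\end{proof}

\end{document}
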